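\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}

\title{\bfseries Decay of Large Perturbations of Viscous Contact Waves
by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Li and Liu: for the one-dimensional
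full compressible Navier--Stokes equations, large integrable perturbations
of a weak viscous contact wave decay uniformly like $(1+t)^{-1/2}$, and the
admissible wave strength depends only on lower-order bounds for the data.
The mollified anti-derivatives satisfy scalar parabolic inequalities in
which only the size of the nonlinear terms matters. The maximum principle
bounds them, a doubling of the space variable controls their oscillation,
and one application of Duhamel's formula yields the rate. No diffusion
waves are constructed, and no bound on the conserved excess is required.
\end{abstract}

\section{Introduction}

The motion of a viscous, heat-conducting ideal gas on the line is
governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
\rho(u_t+uu_x)+p_x=\nu u_{xx},\\
c_v\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\nu u_x^2,
\end{cases}
\qquad p=R\rho\theta,\quad c_v=\frac R{\gamma-1},
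\end{equation}
with constants $R,\nu,\kappa>0$ and $\gamma>1$. We consider positive
far-field states $(\rho_\pm,u_*,\theta_\pm)$ with a common pressure
$p_*=R\rho_\pm\theta_\pm$, and write
\[
c_p=\gamma c_v,\qquad \delta=|\theta_+-\theta_-|,\qquad \tau=1+t.
\]
As in \cite{LL}, the \emph{fixed data} are
$(R,\gamma,\nu,\kappa,\rho_-,\theta_-)$.

Small perturbations of the associated viscous contact wave were treated in
\cite{HMX,HXY,HLM}, and the rate $\tau^{-1/2}$ for them was obtained by
Liu, Wang and Xu \cite{LWX}. Huang and Wang \cite{HW} proved convergence,
without a rate, for large $H^1$ perturbations of weak waves. Starting from
that result, Li and Liu \cite{LL} recently obtained the rate $\tau^{-1/2}$
for large integrable perturbations. They reach it through an asymptotic
expansion into a shifted contact wave and two Burgers diffusion waves.
The proof below also starts from \cite{HW}, but obtains the rate without
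identifying the asymptotic profile.

\subsection{Contact wave and initial data}

Let $\Theta(y,t)=\widehat\Theta(y/\sqrt\tau)$ be the monotone self-similar
solution \cite{DP} of
\[
\Theta_t=\frac{\kappa p_*}{c_pR}\Bigl(\frac{\Theta_y}{\Theta}\Bigr)_y,
\qquad \Theta(\pm\infty,t)=\theta_\pm,
\]
and put $V=R\Theta/p_*$, $U=u_*+\kappa\Theta_y/(c_p\Theta)$. The Eulerian
contact wave $\bar Q=(\bar\rho,\bar u,\bar\theta)$ is defined by
\begin{equation}\label{wave}
\bar Q(\bar X(y,t),t)=(1/V,U,\Theta)(y,t),\qquad
\bar X(y,t)=\int_0^yV(y',t)\dd y'+\int_0^tU(0,s)\dd s.
\end{equation}
The initial data are
$(\rho_0,u_0,\theta_0)=\bar Q(\cdot,0)+(e_\rho,e_u,e_\theta)$.

\subsection{Main result}

\begin{theorem}\label{main}
Put $\Phi(s)=s-\log s-1$. For each $A\ge1$ there is $\delta_0(A)>0$,
depending only on $A$ and the fixed data, with the following property. Let
$u_*\in\R$, $0<\delta\le\delta_0(A)$, $e_\rho\in H^3\cap L^1$,
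$(e_u,e_\theta)\in H^2\cap L^1$, and
\begin{equation}\label{data}
\|e_\rho\|_{H^1}+\|e_u\|_{L^2}^2
+\int_\R\Phi\Bigl(\frac{\theta_0(x)}{\bar\theta(x,0)}\Bigr)\dd x\le A,
\qquad \rho_0,\theta_0\ge A^{-1}.
\end{equation}
Then \eqref{NS} has a unique global solution with $\rho,\theta$ between two
positive constants on $\R\times[0,\infty)$ and, for all $S<\infty$,
\begin{equation}\label{reg}
\begin{gathered}
\rho-\bar\rho\in C([0,S];H^3),\qquad
(u-\bar u,\theta-\bar\theta)\in C([0,S];H^2),\qquad
(u_x,\theta_x)\in L^2(0,S;H^2),\\
\rho_t\in C([0,S];H^1)\cap L^2(0,S;H^2),\qquad
(u_t,\theta_t)\in C([0,S];L^2)\cap L^2(0,S;H^1).
\end{gathered}
\end{equation}
There is a constant $C_b$, depending on the initial data, such that
\begin{equation}\label{rate}
\|(\rho,u,\theta)(t)-\bar Q(t)\|_{L^\infty}+\|p(t)-p_*\|_{L^\infty}
\le C_b(1+t)^{-1/2}\qquad(t\ge0).
\end{equation}
The $L^1$ hypothesis is needed only for \eqref{rate}.
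\end{theorem}

\begin{remark}[Relation to the known statement]
Theorem~1.1 of \cite{LL} has the same conclusions, and assumes in addition
that the total conserved excess is at most $A$. It is therefore contained
in Theorem~\ref{main}. The asymptotic expansion, the matching lower bound
and the pressure decomposition are separate results of \cite{LL}. They
are neither used nor reproved here.
\end{remark}

\begin{remark}[Ideas taken from earlier work]
No result of \cite{LL} is invoked, but several of its ideas are. These are
the restart of \cite{HW} at a positive time, the use of comparison
arguments for anti-derivatives, the linear normal form and its auxiliary
correction \cite[Lemma~4.2]{LL}, primitives of energy densities as barriers
\cite[Lemma~3.6]{LL}, the limit near the contact \cite[Lemma~4.7]{LL}, the
coordinate \eqref{xi}, and, in a modified form, the derivative energy of
\cite[Lemma~4.10]{LL}. The weight \eqref{chi} is a variant of that in
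\cite{HLM}. Doubling the space variable is Kruzhkov's method \cite{Kr,AC}.
Appendix~\ref{app} uses the volume representation of \cite{KS,J} and a
test function of Boccardo--Gallou\"et type \cite{BG}.
\end{remark}

\subsection{Notation and proof structure}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and
$\|\cdot\|=\|\cdot\|_2$. Constants $C$, and those implicit in $O(\cdot)$,
depend only on the fixed data. Constants $C_A$ depend also on $A$.
Constants $C_b$ may depend on the solution, but not on any time variable.
The constants $C_r$ and $C_\ep$ may depend on the solution and on the
indicated parameter. Finally, $\omega(r)$ is any solution-dependent
nonnegative quantity tending to zero as $r\to\infty$.

Three observations shorten the proof.
\begin{enumerate}
\item After mollification at unit scale, every derivative is controlled by
the first. Thus no uniform-in-time estimate above $H^1$ is needed.
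\item All nonlinear terms can be treated as an unspecified quadratic error.
The part that belongs to the family under study acts as a drift, and the
rest is absorbed by the energy flux of the other families. The three
families are handled together, without a quadratic normal form or
interaction functionals, and the bound for the anti-derivatives closes
linearly.
\item For the rate, it suffices that the anti-derivatives oscillate little
over distances much smaller than $\sqrt t$. This follows from their
boundedness and the quadratic growth of the error alone.
\end{enumerate}
Section~\ref{s2} constructs the solution, using Appendix~\ref{app}.
Section~\ref{s3} derives the scalar inequalities, Section~\ref{s4} proves
decay in mass coordinates, and Section~\ref{s5} concludes.

\section{Global solution}\label{s2}

\subsection{Mass coordinates}

A Galilean transformation and the substitution
\[
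(\rho,\theta,\nu,\kappa)\to(\rho/p_*,\,R\theta,\,\nu/p_*,\,\kappa/(Rp_*))
\]
reduce the problem to $u_*=0$ and $R=p_*=1$. They change $A$ and $\delta$
only by fixed factors. We always assume $\delta\le\theta_-/2$. Let $X_0$
be the inverse of $x\mapsto\int_0^x\rho_0$. In the mass label $y$, with
$v=1/\rho$ and $p=\theta/v$, the system is
\begin{equation}\label{L}
v_t=u_y,\qquad u_t+p_y=\nu(u_y/v)_y,\qquad
c_v\theta_t+pu_y=\kappa(\theta_y/v)_y+\nu u_y^2/v,
\end{equation}
with data $(1/\rho_0,u_0,\theta_0)\circ X_0$, now denoted by
$(v_0,u_0,\theta_0)$. With $c=\kappa/c_p$, the profile satisfies
\[
\Theta=V,\qquad U=cV_y/V,\qquad V_t=U_y,\qquad U_t=c(U_y/V)_y.
\]
By \cite[Lemma~2.1]{HW}, $|V-\theta_\pm|\le C\delta e^{-y^2/(C\tau)}$ for
$\pm y\ge0$, and
$|\pa_y^kV|\le C_k\delta\tau^{-k/2}e^{-y^2/(C\tau)}$ for $k\ge1$. In terms
of the weight
\[
g=\frac{\sqrt\tau}{\tau+y^2},\qquad
\int_\R g\dd y=\pi,\qquad g\le\tau^{-1/2},\qquad \|g^2\|\le C\tau^{-3/4},
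\]
this gives
\begin{equation}\label{prof}
|V_y|+|U|\le C\delta g,\qquad |V_t|+|V_{yy}|+|U_y|\le C\delta g^2,\qquad
|U_{yy}|\le C\delta g^3.
\end{equation}
Put $Z=(\varphi,\psi,\zeta)=(v-V,u-U,\theta-V)$.

By \eqref{data}, $X_0$ is bi-Lipschitz with constant $C_A$, and $X_0(0)=0$.
Hence $\vartheta(y)=\bar\theta(X_0(y),0)$ and $\bar u(X_0(y),0)$ approach
their limits at a Gaussian rate. Since $\bar\rho\bar\theta=1$, a change of
variables gives
\begin{equation}\label{init}
\begin{gathered}
C_A^{-1}\le v_0\le C_A,\qquad \theta_0\ge C_A^{-1},\qquad
\|\vartheta_y\|\le C_A\delta,\\
\|\vartheta-V(\cdot,0)\|_{H^1}+\|v_0-\vartheta\|_{H^1}+\|u_0\|
+\int_\R\Phi(\theta_0/\vartheta)\dd y\le C_A.
\end{gathered}
\end{equation}
Likewise $Z(0)\in H^3\times H^2\times H^2$, and $Z(0)\in L^1$ if the
Eulerian perturbation is integrable.

\subsection{Global existence}

We use the standard local theory for \eqref{L} (see \cite{AKM} and
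\cite[Section~3]{HW}). Data with $Z(0)\in H^1$ and
$\inf v_0,\inf\theta_0>0$ have a unique solution in the class
\begin{equation}\label{class}
Z\in C([0,T];H^1),\qquad(\psi,\zeta)\in L^2(0,T;H^2),\qquad
\inf v,\ \inf\theta>0,
\end{equation}
where $T>0$ depends only on $\|Z(0)\|_{H^1}$ and the lower bounds. We also
use the following published result.

\begin{theorem}[Huang and Wang {\cite[Theorem~1.1, Proposition~3.1]{HW}}]
\label{HW}
For each $M\ge1$ there is $\delta_{\rm HW}(M)>0$ such that, if
$\delta\le\delta_{\rm HW}(M)$, $\|Z(0)\|_{H^1}\le M$ and
$v_0,\theta_0\ge M^{-1}$, then the solution is global and
\begin{equation}\label{glob}
\sup_{t\ge0}\|Z\|_{H^1}^2
+\int_0^\infty\bigl(\|\varphi_y\|^2+\|(\psi_y,\zeta_y)\|_{H^1}^2\bigr)\dd t
<\infty,\qquad \lim_{t\to\infty}\|Z\|_\infty=0.
\end{equation}
\end{theorem}

\begin{proposition}\label{exist}
There is $\delta_1(A)>0$ such that, under \eqref{data} and
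$\delta\le\delta_1(A)$, the solution is global and satisfies \eqref{glob},
and $v,\theta$ lie between positive constants.
\end{proposition}

\begin{proof}
Lemma~\ref{layer} gives a time $s\le1$ at which $v,\theta\ge C_A^{-1}$ and
the solution is within $C_A$ of $(V,U,V)(\cdot,0)$ in $H^1$. Restart at $s$
and apply Theorem~\ref{HW}. This gives \eqref{glob} for the profile delayed
by $s$. The delayed and original profiles differ by $O(\tau^{-3/4})$ in
$H^2$, so \eqref{glob} holds as stated. The bounds for $v,\theta$ follow
from \eqref{class} and $\|Z\|_\infty\to0$.
\end{proof}

\subsection{Regularity and coordinate conversion}

\begin{lemma}\label{regul}
For $S<\infty$ we have $\varphi\in C([0,S];H^3)$ and
$(\psi,\zeta)\in C([0,S];H^2)\cap L^2(0,S;H^3)$. The map
$X(y,t)=X_0(y)+\int_0^tu(y,s)\dd s$ carries this solution to the unique
solution of \eqref{NS} described in Theorem~\ref{main}.
\end{lemma}

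\begin{proof}
The function $\Pi=\nu v_y/v-u$ solves
\begin{equation}\label{Pi}
\Pi_t+\frac p\nu\Pi=\frac{\theta_y}v-\frac{pu}\nu.
\end{equation}
For $k=1,2$, a bounded function with derivative in $H^{k-1}$ is a
multiplier on $H^k$. By \eqref{class}, the right side of \eqref{Pi} is in
$L^2_tH^1$. So $\Pi$, and then $v_y$, belong to $C_tH^1$. By \eqref{L},
$u_t-\nu u_{yy}/v$ and $c_v\theta_t-\kappa\theta_{yy}/v$ now belong to
$L^2_tH^1$, and $1/v$ is Lipschitz in $y$. Linear parabolic regularity
gives $(u_y,\theta_y)\in C_tH^1\cap L^2_tH^2$. Using \eqref{Pi} again, with
$k=2$, we get $v_y\in C_tH^2$.

Since $X_y=v$ and $X_t=u$, the maps $X(\cdot,t)$ are bi-Lipschitz with
$X_{yy}\in C_tH^2$. Composition with $X^{-1}$ therefore preserves $C_tH^k$
and $L^2_tH^k$ for $k\le3$. The compositions of the profile with $X^{-1}$
and with $\bar X^{-1}$ differ by a function in $C_tH^3$, by the Gaussian
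bounds. This proves the first line of \eqref{reg}, and \eqref{NS} gives the
second. Conversely, any solution as in Theorem~\ref{main} belongs to
\eqref{class} in its own mass coordinates, which gives uniqueness.
\end{proof}

\section{Potentials and scalar parabolic inequalities}\label{s3}

From now on $Z(0)\in L^1$. Pointwise estimates are asserted for $t\ge r_0$,
where $r_0$ is so late that $\|Z\|_\infty$ is below a small fixed constant.
We increase $r_0$ finitely many times. \emph{Every further restriction on
$\delta$ involves only the fixed data.}

\subsection{Mollified potentials}

The conserved perturbation $z=(z_1,z_2,z_3)^\top$ is given by
\[
z_1=\psi,\qquad z_2=\theta-v+\tfrac{\gamma-1}2u^2,\qquad
z_3=\varphi+z_2/\gamma.
\]
It differs by $O(u^2)$ from an invertible linear image of $Z$. Hence
\begin{equation}\label{zZ}
|Z|\le C(|z|+g^2),\qquad |z|\le C(|Z|+g^2),\qquad |z_y|\le C(|Z_y|+g^2).
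\end{equation}
Thus $z\in L^\infty_tH^1$, $z_y\in L^2_{t,y}$ and $\|z\|_\infty\to0$; also
$z(0)\in L^1$. By \eqref{L}, $z_t+J_y=0$, where
\[
J_1=p-1-\frac{\nu u_y}v+\frac{cU_y}V,\quad
J_3=\frac{\gamma-1}\gamma\Bigl(p-1-\frac{\nu u_y}v\Bigr)u
-\frac{c\theta_y}v+U,\quad J_2=\gamma(\psi+J_3).
\]
Substitute $p-1=(z_2-\frac{\gamma-1}2u^2)/v$ and
$\theta=V+z_3+\frac{\gamma-1}\gamma z_2-\frac{\gamma-1}2u^2$. By
\eqref{prof},
\begin{equation}\label{J}
\begin{gathered}
J=\sA z-V^{-1}\sB z_y+O(|z|^2+|z_y|^2+\delta g^2),\\
\sA=\begin{pmatrix}0&1/V&0\\ \gamma&0&0\\0&0&0\end{pmatrix},\qquad
\sB=\begin{pmatrix}\nu&0&0\\0&(\gamma-1)c&\gamma c\\
0&\frac{\gamma-1}\gamma c&c\end{pmatrix}.
\end{gathered}
\end{equation}
Nothing more about the nonlinearity is used in this section.

Index the families by $i\in\{-1,0,1\}$, and write $\pm$ for $\pm1$. The
eigenvalues and left eigenvectors of $\sA$ are
\[
\lambda_i=i\sqrt{\gamma/V},\qquad
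l_\pm=\bigl(1,\pm(\gamma V)^{-1/2},0\bigr),\qquad l_0=(0,0,1).
\]
Write $V^{-1}l_i\sB=\sum_jb_{ij}(V)l_j$. The diagonal entries are
$b_{ii}=d_i=D_i/V$, where $D_\pm=\frac12(\nu+(\gamma-1)c)$ and $D_0=c$. Put
\[
L_i=\pa_t+\lambda_i\pa_y-\pa_y(d_i\pa_y),
\]
and fix $c_0>0$, depending only on the fixed data, with
$|\lambda_\pm|\ge4c_0$.

Fix $0\le\eta\in C_c^\infty(-1,1)$ with integral one, and set
\[
\tz=\eta*z,\qquad q_i=l_i\tz,\qquad q=(q_-,q_0,q_+),\qquad
\mu(y,t)=\|z_y(t)\|_{L^2(y-1,y+1)}.
\]
Then $|q|$ is comparable to $|\tz|$, and $\|\mu\|+\|\mu\|_\infty\le C\|z_y\|$.
Moreover,
\begin{equation}\label{mu}
|z(y')-\tz(y)|\le C\mu(y)\quad(|y'-y|\le1),\qquad
|\pa_y^k\tz|\le C_k\mu\quad(k\ge1).
\end{equation}
Choose a primitive $W(\cdot,0)$ of $\tz(\cdot,0)$, and define
\[
W(t)=W(0)-\int_0^t\eta*J\dd s,\qquad w_i=l_iW,\qquad G=W_2,\qquad
K(t)=\|W(t)\|_\infty.
\]
Then $W_y=\tz$. Since $J\in C_tL^2$, the function $K$ is finite and
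continuous, and the limits $W(\pm\infty,t)$ exist and do not depend on $t$.
We choose the additive constants in $W_1,W_2$ so that
\begin{equation}\label{incoming}
w_+(-\infty,t)=w_-(+\infty,t)=0.
\end{equation}
These are two independent linear conditions.

Put $\cQ=|q|^2+\mu^2+\delta g^2$ and $P=\sA\tz-\eta*J$. Convolve \eqref{J}
with $\eta$ and with $\eta'$. By \eqref{mu}, the error in \eqref{J}
contributes $O(\cQ)$. The commutators with the coefficients, and their
derivatives, are $O(\delta g(|q|+\mu))=O(\cQ)$. Therefore
\begin{equation}\label{Weq}
W_t+\sA\tz=P=V^{-1}\sB\tz_y+O(\cQ),\qquad
\tz_t+(\sA\tz)_y=P_y=(V^{-1}\sB\tz_y)_y+O(\cQ).
\end{equation}

\begin{lemma}\label{nf}
There are smooth row vectors $f_i(V)$, $\beta_i(V)$ such that
$\Psi_i=w_i-f_i\tz$ satisfies
\begin{align}
L_i\Psi_i&=S_i+(\beta_i\tz_y)_y+O(\cQ+|i|\delta g^2|G|),\qquad
S_i=-\frac{|i|V_yG}{2V^2},\label{Psi}\\
\pa_y\Psi_i&=q_i+O(\mu+\delta g|q|+|i|\delta g|G|).\label{Psiy}
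\end{align}
\end{lemma}

\begin{proof}
Only the second entry of $l_i$ depends on $V$, and only when $i\ne0$. So
$\pa_yw_i=q_i+O(|i|\delta g|G|)$, which gives \eqref{Psiy}. Also
$\lambda_i(\pa_yl_i)W=S_i$, and \eqref{Weq} gives
\[
L_iw_i=S_i+\sum_{j\ne i}b_{ij}l_j\tz_y+O(\cQ+|i|\delta g^2|G|).
\]
For any smooth row $f(V)$, again by \eqref{Weq},
\[
L_i(f\tz)=f(\lambda_i-\sA)\tz_y+\bigl(f(V^{-1}\sB-d_i)\tz_y\bigr)_y+O(\cQ).
\]
Take $f_i=\sum_{j\ne i}b_{ij}l_j/(\lambda_i-\lambda_j)$ and
$\beta_i=-f_i(V^{-1}\sB-d_i)$, and subtract.
\end{proof}

To remove the term $(\beta_i\tz_y)_y$, let $h_i$ solve
\[
L_ih_i+|\pa_y\lambda_i|h_i=(\beta_i\tz_y)_y,\qquad h_i(\cdot,0)=0.
\]
The coefficients are smooth, since $V$ is monotone. Testing by $h_i$ gives
\[
\sup_t\|h_i\|^2+\int_0^\infty\!\!\int_\R
\bigl((\pa_yh_i)^2+|\pa_y\lambda_i|h_i^2\bigr)\dd y\dd t
\le C\int_0^\infty\|z_y\|^2\dd t.
\]
Testing next by $-\pa_y^2h_i$ shows that $\|\pa_y^2h_i\|^2$ and
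$\frac{\mathrm d}{\mathrm dt}\|\pa_yh_i\|^2$ are integrable on
$(0,\infty)$. Hence $\|\pa_yh_i\|\to0$ and $\|h_i\|_\infty\to0$. Since also
$\|z\|_\infty^2\le C_b\|z_y\|$, we have
\begin{equation}\label{m}
m(t):=\|z_y\|+\|z\|_\infty^2+\sum_i\|\pa_yh_i\|_\infty+\tau^{-3/4}
\in L^2(0,\infty).
\end{equation}
Note that $\mu+|q|^2+g|q|+g^2\le Cm$.

We shall use the inequality
\begin{equation}\label{GN}
\|F_y\|_4^2\le3\|F\|_\infty\|F_{yy}\|,
\end{equation}
which follows from $\int F_y^4=-3\int FF_y^2F_{yy}$. Applied to the
components of $W$, it gives $\|q\|_4^2\le CKm$. So \eqref{Weq} yields
\begin{equation}\label{P}
|P|\le C_bm,\qquad \|P\|\le C_b(1+K)m.
\end{equation}

\subsection{Barriers and characteristic energies}

Put
\begin{equation}\label{chi}
\chi_\pm=\pm\arctan\frac y{\sqrt\tau}-\tau^{-1/4},\qquad
\chi_0=\Bigl(\Lambda+\frac{y^2}\tau\Bigr)^{-1},\qquad
\Lambda=1+\frac{32c}{\theta_-}.
\end{equation}
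Then $|\chi_i|\le3$, $|\pa_y\chi_\pm|=g$ and $|\pa_y\chi_0|\le Cg$. We have
\[
(\pa_t+\lambda_\pm\pa_y)\chi_\pm
=g\Bigl(|\lambda_\pm|\mp\frac y{2\tau}\Bigr)+\frac14\tau^{-5/4}.
\]
Here $g|y|/(2\tau)\le c_0g+C\tau^{-3/2}$, as one sees by separating
$|y|\le2c_0\tau$ from its complement. Also
$|\pa_y(d_\pm\pa_y\chi_\pm)|\le C\tau^{-1/2}g$. Thus, for late times,
\begin{equation}\label{chipm}
(\pa_t+\lambda_\pm\pa_y)\chi_\pm\ge3c_0g,\qquad
L_\pm\chi_\pm-c_0|\pa_y\chi_\pm|\ge c_0g+\tfrac18\tau^{-5/4}.
\end{equation}
Since $\Lambda\ge16d_0$, for small $\delta$ there is a fixed $c_1>0$ with
\begin{equation}\label{chi0}
L_0\chi_0=\frac{\chi_0^2}\tau
\Bigl(2d_0+\frac{y^2}\tau(1-8d_0\chi_0)\Bigr)-\pa_yd_0\,\pa_y\chi_0
\ge c_1g^2.
\end{equation}

Define
\[
e(t)=(1+K)m^2+\int_\R g(q_+^2+q_-^2)\dd y,\qquad
K_{r,T}=\max_{r\le t\le T}K(t).
\]

\begin{lemma}\label{energy}
For each $j$,
\begin{equation}\label{bal}
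(q_j^2)_t+(\lambda_jq_j^2-2q_jl_jP)_y=s_j,\qquad \|s_j\|_1\le C_be.
\end{equation}
Moreover, for $r_0\le r\le T$,
\begin{equation}\label{eint}
\int_r^Te\dd t\le C_b+C_bK_{r,T}\int_r^\infty m^2\dd t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Weq}, the identity holds with
\[
s_j=-2(q_jl_j)_yP-(\pa_y\lambda_j)q_j^2
+2q_j\bigl((\pa_tl_j)\tz+(\pa_yl_j)\sA\tz\bigr).
\]
Every term containing a derivative of $V$ vanishes for $j=0$. For $j\ne0$
these terms involve only $P$, $\tz_1$ and $\tz_2$, and the last two are
combinations of $q_+$ and $q_-$. Hence
$|s_j|\le C\mu|P|+C\delta g(q_+^2+q_-^2+|P|^2)$, and \eqref{P} gives
\[
\|s_j\|_1\le C_b(1+K)m^2+C\delta\int_\R g(q_+^2+q_-^2)\dd y.
\]
For $j=\pm1$, multiply \eqref{bal} by $4-\chi_j$ and use \eqref{chipm}:
\[
\frac{\mathrm d}{\mathrm dt}\int_\R(4-\chi_j)q_j^2\dd y
+2c_0\int_\R gq_j^2\dd y\le C\|P\|_\infty^2+7\|s_j\|_1.
\]
Add the two inequalities and absorb the term with $C\delta$. Since
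$\|q\|\le C_b$, integration in time gives \eqref{eint}.
\end{proof}

\subsection{Subsolutions}

\begin{lemma}\label{sub}
Fix $r\ge r_0$, a family $i$ and a sign. There is a function
$\Xi=\Xi_i^\pm$ on $\R\times[r,\infty)$, of class $C^{2,1}$ and with
$\Xi,\Xi_y$ bounded on finite strips, such that
\begin{align}
|\Xi\mp w_i|&\le C_b\Bigl(\|q\|_\infty+\|q\|^2+\|h_i\|_\infty
+\int_r^te\dd s\Bigr),\label{close}\\
L_i\Xi&\le C\Xi_y^2+C\delta g^2
+C|i|\delta\bigl(g^2G^2+g|G|+g|h_i|\bigr),\label{quad}\\
L_i\Xi&\le c_0|\Xi_y|+C\delta g\bigl(|G|+|h_i|+\tau^{-1/2}\bigr)
\qquad\text{if }i\ne0.\label{lin}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\mathcal E_j=\int_{-\infty}^yq_j^2\dd y',\qquad
\mathcal B_i=\sum_{j\ne i}\operatorname{sgn}(i-j)\,\mathcal E_j.
\]
By \eqref{bal} and \eqref{P},
\[
L_i\mathcal E_j=(\lambda_i-\lambda_j)q_j^2+2q_jl_jP-(d_iq_j^2)_y
+\int_{-\infty}^ys_j\dd y'.
\]
The last three terms are at most $C_b(|q|m+e)$ in absolute value. So
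\[
L_i\mathcal B_i\ge4c_0\sum_{j\ne i}q_j^2-C_b(|q|m+e).
\]
Define
\[
\Xi=\pm(\Psi_i-h_i)-C_1\mathcal B_i-C_2\int_r^te\dd s.
\]
Then \eqref{close} holds. We use $C_1C_b|q|m\le|q|^2+C_b'm^2$ and
$m^2\le e$, and choose $C_1$ large in terms of the fixed data. The terms
$q_j^2$ with $j\ne i$ in \eqref{Psi} are then absorbed, and
\begin{equation}\label{pre}
L_i\Xi\le Cq_i^2+C\delta g^2+C|i|\delta g(|G|+|h_i|)-(C_2-C_b)e.
\end{equation}
By \eqref{Psiy} and \eqref{m}, $|q_i|\le|\Xi_y|+Cm+C|i|\delta g|G|$.
Squaring this, or multiplying it by $|q_i|\le1$, we obtain respectively
\[
q_i^2\le C\bigl(\Xi_y^2+m^2+|i|\delta^2g^2G^2\bigr),\qquad
q_i^2\le2|q_i||\Xi_y|+Cm^2+C|i|\delta g|G|.
\]
Insert these in \eqref{pre}, and take the constant $C_2$ (of type $C_b$)
large enough to absorb $m^2$. The first bound gives \eqref{quad}. The
second gives \eqref{lin}, because $\|q\|_\infty\to0$.
\end{proof}

We use the maximum principle in its usual form. If a $C^{2,1}$ function
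$F$ is bounded above on $\R\times[r,T]$ and $L_iF\le B|F_y|$ for some
constant $B$, then $F\le\sup F(\cdot,r)$.

\section{Bounded potentials and decay}\label{s4}

\subsection{Bounded primitives}

\begin{lemma}\label{bdd}
We have $\sup_tK<\infty$, $\int_{r_0}^\infty e\dd t<\infty$ and
$\|q(t)\|\to0$. In particular, the right side of \eqref{close} is at most
$\omega(r)$ for all $t\ge r$.
\end{lemma}

\begin{proof}
Work on $[r,T]$. For $i\ne0$, \eqref{lin} and \eqref{chipm} show that
$F=\Xi-C\delta(K_{r,T}+C_b)\chi_i$ satisfies $L_iF\le c_0|F_y|$.

For $i=0$ put $F=\Xi-C_3\delta\chi_0$. By \eqref{quad} and \eqref{chi0},
\[
L_0F\le CF_y^2+(C+CC_3^2\delta-c_1C_3)\delta g^2\le CF_y^2,
\]
if $C_3$ is large and then $\delta$ is small. Here $F_y$ is bounded on the
strip. So the maximum principle applies in all cases, with both signs.
By \eqref{close} and \eqref{eint},
\[
K_{r,T}\le CK(r)+C_b+\Bigl(C\delta+C_b\int_r^\infty m^2\dd t\Bigr)K_{r,T}.
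\]
For small $\delta$ and late $r$ the last coefficient is at most $\frac12$.
Thus $K$ is bounded, and $e$ is integrable by \eqref{eint}.

By \eqref{bal}, $\|q\|^2$ now has a limit. Let
$\bar\lambda=1+\sup|\lambda_\pm|$ and $I_t=\{|y|\le a+\bar\lambda t\}$.
Integrate \eqref{bal} over $\R\setminus I_t$. Each boundary term is at most
$-q_j^2+2|q_jl_jP|\le C_bm^2$, so
\[
\int_{\R\setminus I_t}|q(t)|^2\dd y
\le\int_{\R\setminus I_r}|q(r)|^2\dd y+\omega(r)\qquad(t\ge r).
\]
On the other hand,
$\int_{I_t}|q|^2\le|I_t|^{1/2}\|q\|_4^2\le C_b|I_t|^{1/2}m$. This tends to
zero along a sequence of times, because $m\in L^2$. Letting $a\to\infty$
and then $r\to\infty$, we see that the limit of $\|q\|^2$ is zero.
\end{proof}

\subsection{The limit near the contact}

\begin{lemma}\label{center}
For $i\ne0$ and $t\ge r$,
$\;g(|G|+|h_i|+\tau^{-1/2})\le\omega(r)(g+\tau^{-5/4})$.
\end{lemma}

\begin{proof}
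Let $\varrho=\limsup_{t\to\infty}\sup_{|y|\le c_0t}|G|<\infty$. Since
$g\le C\tau^{-3/2}$ for $|y|>c_0t$,
\[
g(|G|+|h_i|+\tau^{-1/2})\le(\varrho+\omega(r))(g+\tau^{-5/4})
\qquad(t\ge r).
\]
It suffices to show that $\varrho=0$.

For small $\ep_0>0$ and late times, $E_i=e^{\ep_0(iy-2c_0t)}$ satisfies
$L_iE_i\ge c_0|\pa_yE_i|$. By \eqref{incoming} and Lemma~\ref{bdd},
$\Xi(\cdot,r)\le\omega(r)+C_rE_i(\cdot,r)$. Apply the maximum principle to
\[
\Xi-C(\delta\varrho+\omega(r))\chi_i-C_rE_i,
\]
using \eqref{lin} and \eqref{chipm}. With both signs this gives
\[
|w_i|\le C\delta\varrho+\omega(r)+C_rE_i\qquad(t\ge r).
\]
Now $E_i\to0$ uniformly on $|y|\le c_0t$, and
$G=\frac12\sqrt{\gamma V}(w_+-w_-)$. Hence
$\varrho\le C\delta\varrho+\omega(r)$. For small $\delta$, letting
$r\to\infty$ gives $\varrho=0$.
\end{proof}

\subsection{Oscillation on the diffusive scale}

Introduce the coordinate
\begin{equation}\label{xi}
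\xi=\int_0^y\sqrt{V(y',t)}\dd y'.
\end{equation}
It is uniformly bi-Lipschitz in $y$, and $\xi_t=O(\tau^{-1/2})$ by
\eqref{prof}. Since $\lambda_i\sqrt V$ and $d_iV$ are constant, in the
variables $(\xi,t)$ we have
\begin{equation}\label{const}
L_i=\mathcal L_i+O(\tau^{-1/2})\pa_\xi,\qquad
\mathcal L_i=\pa_t+i\sqrt\gamma\,\pa_\xi-D_i\pa_\xi^2.
\end{equation}

\begin{lemma}\label{osc}
For each $\ep>0$ there are $t_\ep$ and $C_\ep$ such that
\[
|w_i(y,t)-w_i(y',t)|\le\ep+C_\ep\tau^{-1/2}|y-y'|\qquad(t\ge t_\ep).
\]
\end{lemma}

\begin{proof}
Fix $0<\sigma<\frac12$, let $T$ be large, and put $r=(1-\sigma)T$. If
$i\ne0$, replace $\Xi_i^\pm$ by $\Xi_i^\pm-\omega(r)\chi_i$. By
Lemma~\ref{center} and \eqref{chipm}, this removes the last two terms of
\eqref{quad}. By Lemma~\ref{bdd} and \eqref{const}, in all cases we obtain
functions $\Xi^\pm$ on $\R\times[r,T]$ with
\[
|\Xi^\pm\mp w_i|\le\omega(r),\qquad
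\mathcal L_i\Xi^\pm\le C_*\bigl((\pa_\xi\Xi^\pm)^2+T^{-1}\bigr).
\]
Here $C_*$ is independent of $T$ and $\sigma$. Let $\alpha=C_*/D_i$ and
\[
Y(\xi,\xi',t)=\exp\bigl\{\alpha\bigl[\Xi^+(\xi,t)+\Xi^-(\xi',t)
-2C_*(t-r)/T\bigr]\bigr\}.
\]
Then
\[
\bigl(\pa_t+i\sqrt\gamma(\pa_\xi+\pa_{\xi'})
-D_i(\pa_\xi^2+\pa_{\xi'}^2)\bigr)Y\le0.
\]
Moreover $Y\le C_b$ everywhere, and $Y\le e^{\omega(r)}$ on $\xi=\xi'$.
Comparison in each of the half-planes $\xi>\xi'$ and $\xi<\xi'$ gives
\[
Y\le e^{\omega(r)}
+C_b\operatorname{erf}\frac{|\xi-\xi'|}{\sqrt{8D_i(t-r)}}.
\]
Taking logarithms at $t=T$, we find
\[
w_i(y,T)-w_i(y',T)\le\omega(r)+2C_*\sigma+C_b(\sigma T)^{-1/2}|y-y'|.
\]
Choose $\sigma$ small, and then $T$ large.
\end{proof}

\subsection{A derivative estimate}

For $T<\infty$ put
\[
M=M(T)=\max_{0\le t\le T}\tau^{1/2}\|Z(t)\|_\infty.
\]
Our goal is to bound $M$ independently of $T$.

\begin{lemma}\label{der}
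For each $\ep>0$ there is $C_\ep$, independent of $T$, such that
\[
\tau^{1/2}\|z_y(t)\|\le\ep M+C_\ep\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
Put $a=\log(v/V)$, $b=\log(\theta/V)$, $n=U_y/V$ and
$f=a_t=(\psi_y-\varphi n)/v$. Since $p=e^{b-a}$, \eqref{L} gives
\[
\psi_t=\nu f_y-p(b-a)_y+(\nu-c)n_y,\qquad
c_vb_t=-f+\frac\kappa vb_{yy}+\mathfrak r_1,
\]
\[
\Bigl(\frac{\psi_y}\theta\Bigr)_y=\frac{f_y-f(b-a)_y}p+\mathfrak r_2,
\]
where
\[
\mathfrak r_1=-\frac{c_pn\varphi}v
+\frac\kappa v(b-a)_y\Bigl(b_y+\frac{V_y}V\Bigr)+\frac{\nu(f+n)^2}p,\qquad
\mathfrak r_2=\Bigl(\frac{\varphi n}\theta\Bigr)_y.
\]
For late times $|a|\le\frac14$. Define
\[
E=\frac12\int_\R\Bigl((1+2a)a_y^2+c_vb_y^2+\frac{\psi_y^2}\theta\Bigr)\dd y,
\qquad D=\|f_y\|^2+\|b_{yy}\|^2,
\]
\[
\fh^2=\bigl(\|Z\|_\infty^2+\tau^{-1}+\|(\psi_y,\zeta_y)\|_\infty^2\bigr)E
+\tau^{-2}.
\]
The vectors $(a_y,b_y,\psi_y)$ and $Z_y$ bound each other up to
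$O(g|Z|)$. Also $|f|\le C(|\psi_y|+g^2)$ and $\|Z\|\le C_b$. With
\eqref{prof} this gives
\begin{equation}\label{harmless}
\|\mathfrak r_1\|+\tau^{1/2}\|\mathfrak r_2\|+\|n_y\|+\|f(b-a)_y\|
+\|\psi_y^2\|+\|\psi_y\theta_y\|+\tau^{-1/2}E^{1/2}\le C_b\fh.
\end{equation}
Write $\simeq$ for equality up to terms bounded by
$C_b\fh(D^{1/2}+\fh)$. The equations above, \eqref{harmless} and
$\theta_t/\theta=b_t+n$ give
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int(1+2a)a_y^2
&=\int\bigl((1+2a)a_yf_y+fa_y^2\bigr)\simeq\int(a_yf_y+fa_y^2),\\
\frac{c_v}2\frac{\mathrm d}{\mathrm dt}\int b_y^2
&\simeq\int\Bigl(-b_yf_y-\frac\kappa vb_{yy}^2\Bigr),\\
\frac12\frac{\mathrm d}{\mathrm dt}\int\frac{\psi_y^2}\theta
&=-\int\Bigl(\frac{\psi_y}\theta\Bigr)_y\psi_t
-\int\frac{\psi_y^2\theta_t}{2\theta^2}\\
&\simeq\int\Bigl((b-a)_yf_y-\frac\nu pf_y^2-f(b-a)_y^2
+\frac{f\psi_y^2}{2c_v\theta}\Bigr).
\end{align*}
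In the sum, the terms linear in $f_y$ cancel, and so do the terms $fa_y^2$.
The remaining cubic terms are $fb_y(2a_y-b_y)+f\psi_y^2/(2c_v\theta)$.
Their integral is at most
\[
C\bigl(\|b_y\|_4^2+\|\psi_y\|_4^2\bigr)E^{1/2}+C\tau^{-1}E
\le C_b\fh(D^{1/2}+\fh).
\]
Here we used \eqref{GN} and $\|\psi_{yy}\|\le C_b(D^{1/2}+\fh)$, which
follows from the formula for $(\psi_y/\theta)_y$ and \eqref{harmless}.
Absorbing $D$ gives $E'\le C_b\fh^2$. Thus, for $r_0\le t\le T$,
\[
(\tau^2E)'\le C_b(M^2+1)\tau E
+C_b\|(\psi_y,\zeta_y)\|_\infty^2\,\tau^2E+C_b.
\]

By \eqref{glob}, $\|(\psi_y,\zeta_y)\|_\infty^2$ is integrable in time. So
is $E$. Indeed, by \eqref{zZ}, \eqref{mu} and Lemma~\ref{bdd},
$\|Z\|_4^2\le C_bm$, and hence
$\|gZ\|^2\le\|g^2\|\|Z\|_4^2\le C_bm^2$. Gronwall's inequality on $[r,t]$
now gives
\[
\tau E(t)\le C_r+C_bM^2\int_r^\infty E\dd s\qquad(r\le t\le T).
\]
Finally, $\tau\|z_y\|^2\le C\tau E+C_b$. Choose $r$ late in terms of $\ep$.
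The times $t\le r$ are covered by \eqref{glob}.
\end{proof}

\subsection{The decay rate}

\begin{proposition}\label{decay}
$\|Z(t)\|_\infty\le C_b\tau^{-1/2}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $0<\ep<\frac12$, to be chosen in terms of the fixed data. If $M(T)$ is
not already bounded by a constant $C_\ep$, then Lemmas~\ref{bdd}
and~\ref{der} allow us to assume
\[
M\ge1+\sup K,\qquad \|z_y\|\le2\ep M\tau^{-1/2},\qquad
|q|\le CM\tau^{-1/2}\qquad\text{on }[0,T].
\]
Let $t\le T$ be later than a time depending on $\ep$ but not on $T$, and put
$\ell=\ep\tau/M^2\le\tau/2$. In what follows $\tau$ means $1+t$ for this
fixed $t$.

On $[t-\ell,t]$, \eqref{Psi}, \eqref{Psiy} and \eqref{const} give
\[
\mathcal L_i\Psi_i=S_i+\pa_\xi F_i+O(M^2/\tau),\qquad
F_i=\sqrt V\beta_i\tz_y.
\]
By \eqref{mu}, \eqref{prof} and $G_y=\tz_2$,
\[
\|F_i\|+\|\pa_\xi F_i\|_\infty\le C\ep M\tau^{-1/2},\qquad
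|\pa_\xi S_i|\le C|i|\,\delta M\tau^{-1/2}\frac{\sqrt\tau}{\tau+\xi^2}.
\]
The kernel of $\mathcal L_i$ is
$\Gamma_s(\xi)=(4\pi D_is)^{-1/2}e^{-(\xi-i\sqrt\gamma s)^2/(4D_is)}$. It
satisfies
\[
\|\pa_\xi\Gamma_s\|_1\le Cs^{-1/2},\qquad
\|\pa_\xi^2\Gamma_s\|\le Cs^{-5/4},\qquad
\int_0^\infty\Gamma_s(\xi)\dd s\le\gamma^{-1/2}\quad\text{if }i\ne0.
\]
Differentiate Duhamel's formula on $[t-\ell,t]$. There are four
contributions to $\pa_\xi\Psi_i(\cdot,t)$.
\begin{enumerate}
\item \emph{The initial value.} By Lemma~\ref{osc} and $\|q\|_\infty\to0$,
the values of $\Psi_i(\cdot,t-\ell)$ at $\xi$ and $\xi'$ differ by at most
$2\ep+C_\ep\tau^{-1/2}|\xi-\xi'|$. Since $\int\pa_\xi\Gamma_\ell=0$, the
contribution is at most
\[
C\ep\ell^{-1/2}+C_\ep\tau^{-1/2}=(C\sqrt\ep M+C_\ep)\tau^{-1/2}.
\]
\item \emph{The source $O(M^2/\tau)$} contributes at most
$C\ell^{1/2}M^2/\tau=C\sqrt\ep M\tau^{-1/2}$.
\item \emph{The source $\pa_\xi F_i$.} Use the first kernel bound for
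$s\le1$ and the second for $s\ge1$. The contribution is at most
$C\ep M\tau^{-1/2}$.
\item \emph{The source $S_i$}, present only for $i\ne0$. Put the derivative
on $S_i$ and use the third kernel bound. Since
$\int\sqrt\tau(\tau+\xi^2)^{-1}\dd\xi=\pi$, the contribution is at most
$C\delta M\tau^{-1/2}$.
\end{enumerate}
By \eqref{zZ}, \eqref{mu} and \eqref{Psiy},
\[
|Z|\le C\sum_i|\pa_\xi\Psi_i|+C\|z_y\|+C_b\tau^{-1/2}.
\]
Therefore
$\tau^{1/2}\|Z(t)\|_\infty\le C(\delta+\sqrt\ep)M+C_\ep$. At earlier times
the left side is at most $C_\ep$. Consequently,
\[
M\le C(\delta+\sqrt\ep)M+C_\ep.
\]
For $C(\delta+\sqrt\ep)\le\frac12$, this bounds $M(T)$ independently of $T$.
\end{proof}

\section{Proof of the main theorem}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta_0(A)$ be the minimum of $\delta_1(A)$ and the finitely many
thresholds in Sections~\ref{s3} and~\ref{s4}. The latter depend only on the
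fixed data, and none depends on $u_*$. Proposition~\ref{exist} and
Lemma~\ref{regul} give existence, uniqueness, positivity and \eqref{reg},
without the $L^1$ hypothesis.

To prove \eqref{rate}, note that $(X-\bar X)_y=\varphi$ and
$(X-\bar X)_t=\psi$. Since $\varphi=z_3-z_2/\gamma$ and
$\psi=J_2/\gamma-J_3$, the functions $\eta*(X-\bar X)$ and $W_3-W_2/\gamma$
have the same derivatives in $y$ and $t$. They differ by a constant, so
Lemma~\ref{bdd} and the boundedness of $\varphi$ give $|X-\bar X|\le C_b$.
By \eqref{wave} and \eqref{prof}, $|\pa_x\bar Q|\le C\tau^{-1/2}$. Hence,
at $x=X(y,t)$,
\[
|(\rho,u,\theta)-\bar Q|(x,t)
\le C_b|Z(y,t)|+C\tau^{-1/2}|X-\bar X|(y,t).
\]
Also $|p-1|=|\zeta-\varphi|/v\le C_b|Z|$. Now \eqref{rate} follows from
Proposition~\ref{decay}.
\end{proof}

\appendix
\section{The initial layer}\label{app}

\begin{lemma}\label{layer}
Assume \eqref{init} and $Z(0)\in H^1$. If $\delta$ is small in terms of $A$
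and the fixed data, the solution exists on $[0,1]$. At some $s\in[0,1]$,
\[
v,\theta\ge C_A^{-1},\qquad
\|(v,u,\theta)(s)-(V,U,V)(\cdot,0)\|_{H^1}\le C_A.
\]
\end{lemma}

\begin{proof}
Consider a solution on $[0,T]$ with $T\le1$. Recall that
$\theta_-/2\le\vartheta\le3\theta_-/2$.

\emph{Step 1: entropy and volume.} Put
\[
H=\int_\R\Bigl(\frac{u^2}2+\vartheta\Phi\Bigl(\frac v\vartheta\Bigr)
+c_v\vartheta\Phi\Bigl(\frac\theta\vartheta\Bigr)\Bigr)\dd y,\qquad
\mathcal D_0=\int_\R\frac{\theta_y^2}{v\theta^2}\dd y.
\]
Then $H(0)\le C_A$. Since $\vartheta$ does not depend on time, \eqref{L}
gives
\[
H'+\int_\R\vartheta\Bigl(\frac{\nu u_y^2}{v\theta}
+\frac{\kappa\theta_y^2}{v\theta^2}\Bigr)\dd y
=\kappa\int_\R\frac{\vartheta_y\theta_y}{v\theta}\dd y.
\]
Hence
\begin{equation}\label{ent}
H'+C^{-1}\mathcal D_0\le C_A\delta^2\|1/v\|_\infty.
\end{equation}

Suppose that $H\le H(0)+1$ on $[0,T]$. For a unit interval $I$ and $y\in I$,
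define
\[
B=v_0\exp\Bigl(\frac1\nu\int_I\int_{y'}^y(u-u_0)\dd y''\dd y'\Bigr),\qquad
Y(t)=\exp\Bigl(\frac1\nu\int_0^t\!\int_I\Bigl(\frac{\nu u_y}v-p\Bigr)
\dd y\dd s\Bigr).
\]
The first two equations of \eqref{L} give $(v/(BY))_t=\theta/(\nu BY)$,
that is,
\[
\frac v{BY}=1+\frac1\nu\int_0^t\frac\theta{BY}\dd s.
\]
By the bound on $H$ and Jensen's inequality, $B$, $\int_Iv$ and
$\int_I\theta$ lie in $[C_A^{-1},C_A]$. Integrating the last identity over
$I$ gives $Y\le C_A$ and $Y^{-1}\le C_A(1+\int_0^tY^{-1})$. So
$Y^{-1}\le C_A$, and
\[
C_A^{-1}\le v\le C_A\Bigl(1+\int_0^t\|\theta\|_\infty\dd s\Bigr).
\]
For small $\delta$, \eqref{ent} now gives $H\le H(0)+\frac12$. By
continuity, the supposition holds on the whole interval of existence in
$[0,1]$. Moreover $\int_0^T\mathcal D_0\le C_A$.

The oscillation of $\sqrt\theta$ on $I$ is at most
$(\mathcal D_0\|v\|_\infty\int_I\theta)^{1/2}$. Hence
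$\|\theta\|_\infty\le C_A(1+\mathcal D_0\|v\|_\infty)$, and Gronwall's
inequality gives
\[
v\le C_A,\qquad \int_0^T\|\theta\|_\infty\dd t\le C_A.
\]
Also $c_v\theta_t-\kappa(\theta_y/v)_y\ge-\theta^2/(4\nu v)$, so
$\theta\ge C_A^{-1}$ by comparison.

\emph{Step 2: gradients.} Since
$(\theta-\vartheta)^2\le C(1+\theta)\Phi(\theta/\vartheta)$,
\begin{equation}\label{thL2}
\|p-1\|^2+\|\theta-\vartheta\|^2\le C_A(1+\|\theta\|_\infty).
\end{equation}
Testing the momentum equation by $u$ therefore gives
$\int_0^T\|u_y\|^2\le C_A$.

Test the temperature equation by $N'(\theta)=(1-\sqrt{2\theta_-/\theta})_+$,
where $N(0)=0$. On the set $\Omega=\{\theta>2\theta_-\}$ we have
$N(\theta)\le\theta\le C\Phi(\theta/\vartheta)$. Thus
$0\le\int N(\theta)\le C_A$, and
\[
c_v\frac{\mathrm d}{\mathrm dt}\int_\R N(\theta)\dd y
+C_A^{-1}\int_\Omega\frac{\theta_y^2}{\theta^{3/2}}\dd y
\le C_A\int_\Omega(u_y^2+\theta^2)\dd y
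\le C_A(\|u_y\|^2+\|\theta\|_\infty).
\]
Put $\mathcal D_1=\int_\R\theta^{-3/2}\theta_y^2\dd y$. Using $\mathcal D_0$
outside $\Omega$, we obtain $\int_0^T\mathcal D_1\le C_A$. The oscillation
of $\theta^{3/4}$ on $I$ is at most $(\mathcal D_1\int_I\theta)^{1/2}$, so
\begin{equation}\label{thy}
\|\theta\|_\infty^{3/4}\le C_A(1+\mathcal D_1^{1/2}),\qquad
\|\theta_y\|\le\|\theta\|_\infty^{3/4}\mathcal D_1^{1/2}
\le C_A(1+\mathcal D_1).
\end{equation}
The right side of \eqref{Pi} is thus bounded by $C_A$ in $L^1(0,T;L^2)$.
Since $p>0$, it follows that $\|\Pi\|\le C_A$. Hence $\|v_y\|\le C_A$ and
$\|v-\vartheta\|_{H^1}\le C_A$ on $[0,T]$.

\emph{Step 3: continuation.} Test the temperature equation by
$\theta-\vartheta$, the momentum equation by $-u_{yy}$, and the temperature
equation by $-\theta_{yy}$. With $\|v_y\|\le C_A$ and
$\|F\|_\infty^2\le\|F\|\|F_y\|$, we get
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\|\theta-\vartheta\|^2+C_A^{-1}\|\theta_y\|^2
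&\le C_A+C_A\|\theta\|_\infty\bigl(\|u_y\|^2+\|\theta-\vartheta\|^2\bigr),\\
\tfrac{\mathrm d}{\mathrm dt}\|u_y\|^2+C_A^{-1}\|u_{yy}\|^2
&\le C_A\bigl(1+\|\theta-\vartheta\|^2+\|\theta_y\|^2+\|u_y\|^2\bigr),\\
\tfrac{\mathrm d}{\mathrm dt}\|\theta_y\|^2+C_A^{-1}\|\theta_{yy}\|^2
&\le C_A\|\theta_y\|^2
+C_A\bigl(\|\theta\|_\infty^2+\|u_y\|_\infty^2\bigr)\|u_y\|^2.
\end{align*}
Add a large multiple of the first inequality to the second, and apply
Gronwall's inequality with $\int\|\theta\|_\infty\le C_A$. Then use the
third. This bounds $\|Z\|_{H^1}$ on $[0,T]$ in terms of $A$ and
$\|Z(0)\|_{H^1}$, with no new condition on $\delta$. So the solution exists
on $[0,1]$.

Finally, by Step~2 there is $s\in[0,1]$ with
$\|u_y(s)\|^2+\mathcal D_1(s)\le C_A$. At this time, \eqref{thy},
\eqref{thL2} and \eqref{init} give the asserted $H^1$ bound.
\end{proof}

\end{document}
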